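\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\baselineskip=15.5pt

\title[Twisted conjugacy and growth of degrees]{A short proof of the $R_\infty$-property for $\SL_n$ and $\GL_n$ over subrings of $\bar{\mathbb F}_p(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group has the $R_\infty$-property if each of its automorphisms has infinitely many twisted conjugacy classes. Let $F$ be a subfield of $\bar{\mathbb F}_p$, let $R$ be a ring with $F[t]\subset R\subsetneq F(t)$, and let $n\ge 3$. Mitra and Sankaran proved that $\SL_n(R)$ and $\GL_n(R)$ have the $R_\infty$-property. We give a short proof that uses only textbook algebra. It treats all automorphisms at once, by an estimate on the degrees of matrix entries. The same proof applies to every group between $\SL_n(R)$ and $\GL_n(R)$, which settles the case $n=3$ left open by those authors, and it allows $R=F(t)$.
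\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an automorphism of a group $G$. Two elements $x,y\in G$ are \emph{$\phi$-twisted conjugate} if $y=zx\phi(z)^{-1}$ for some $z\in G$. The number of classes of this equivalence relation is the \emph{Reidemeister number} $R(\phi)$. The group $G$ has the \emph{$R_\infty$-property} when none of its automorphisms has finite Reidemeister number.

Twisted conjugacy classes index the fixed point classes of Nielsen theory, and the search for groups with the $R_\infty$-property goes back to Fel'shtyn and Hill \cite{fh}. Nasybullov \cite{nas} established the property for $\SL_n$ and $\GL_n$, $n\ge3$, over any integral domain of characteristic zero whose automorphism group is torsion. In positive characteristic, Mitra and Sankaran obtained the following result. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{ms}}]\label{main}
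Suppose that $F$ is a subfield of $\bar{\mathbb F}_p$ and that $R$ is a ring with $F[t]\subset R\subsetneq F(t)$. For every $n\ge3$, both $\SL_n(R)$ and $\GL_n(R)$ have the $R_\infty$-property.
\end{theorem}

With no extra work, the proof gives a stronger statement.

\begin{theorem}\label{between}
Suppose that $F$ is a subfield of $\bar{\mathbb F}_p$ and that $R$ is a ring with $F[t]\subseteq R\subseteq F(t)$. For every $n\ge3$, every group $H$ with $\SL_n(R)\subseteq H\subseteq\GL_n(R)$ has the $R_\infty$-property.
\end{theorem}

For $R\ne F(t)$, this is proved in \cite[Theorem 1.2]{ms} under the assumption that $n\ge4$ or $\det(H)\subset F^\times$. The remaining groups with $n=3$ are left open there.

The proof of Theorem \ref{main} in \cite{ms} starts from O'Meara's determination \cite{om} of the automorphisms of linear groups over integral domains. It then treats six types of automorphisms by computing traces, first for finite $F$ and then in general. Garge and Mitra \cite{gm}, who deal with classical groups for odd $p$, reprove the case of $\SL_n(R)$ by the same method, with Bunina's theorem on automorphisms of Chevalley groups in place of O'Meara's.

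We replace traces by a length function, built from the degrees of the entries of a matrix and of its inverse. Scalars, the contragredient, and the ring automorphism underlying $\phi$ leave this length unchanged, and conjugation by a given matrix changes it by a bounded amount. One inequality (Lemma \ref{growth}) then shows that the powers of a single matrix meet infinitely many twisted conjugacy classes. There is no need to distinguish between the types of automorphisms, between $\SL_n$ and $\GL_n$, or between finite and infinite $F$.

We also do not appeal to O'Meara's theorem. In characteristic $p$, transvections can be recognised from the maximal $p$-subgroups, and this leads quickly to the description of automorphisms that we need (Proposition \ref{standard}). Beyond basic algebra, the only result we quote is Kolchin's theorem on unipotent groups.

Several of the ingredients are borrowed. The finiteness of the orbits of a ring automorphism, the use of a non-constant invariant element $s$, the matrix $e_{12}(s)e_{21}(-s)$, and the telescoping product in Lemma \ref{growth} all appear in \cite{ms}. Separating twisted conjugacy classes by stable length is a known technique for groups acting on hyperbolic spaces and trees; see Delzant's argument in \cite[Lemma 3.4]{ll}, and \cite{fel,fimsw}. We claim no novelty for the statement of Proposition \ref{standard}: for $\SL_n(R)$ and $\GL_n(R)$ it is contained in \cite{om}, or in \cite{die} when $R$ is a field. Its proof combines the classical geometry of transvections \cite{om2} with the use of $p$-subgroups and commutator relations familiar from the case of finite fields \cite{st}.

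\section{A basic result on twisted conjugacy}\label{basic}

A \emph{length function} on a group $G$ is a map $\ell:G\to\mathbb R$ such that $\ell(yz)\le\ell(y)+\ell(z)$ and $\ell(z^{-1})=\ell(z)$ for all $y,z\in G$.

\begin{lemma}\label{growth}
Let $\ell$ be a length function on $G$ and let $\phi\in\Aut(G)$. Assume that:
\begin{enumerate}
\item[(a)] there is a constant $C$ such that $\ell(\phi(z))\le\ell(z)+C$ for all $z\in G$;
\item[(b)] there is an $x\in G$, conjugate in $G$ to $\phi(x)$, such that $\ell(x^m)=m\ell(x)>0$ for all $m\ge1$.
\end{enumerate}
Then $R(\phi)=\infty$.
\end{lemma}

\begin{proof}
For $h\in G$, put $\phi'(z)=h\phi(z)h^{-1}$. The map $y\mapsto yh$ carries the $\phi'$-twisted classes bijectively to the $\phi$-twisted classes, and $\phi'$ satisfies (a) with the constant $C+2\ell(h)$. So we may assume that $\phi(x)=x$.

Suppose that $x^a=zx^b\phi(z)^{-1}$ with $a>b\ge1$. Apply $\phi^j$ for $j=0,\dots,k-1$ and multiply the resulting equations in order. This gives $x^{ak}=zx^{bk}\phi^k(z)^{-1}$, so that
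\[
ak\,\ell(x)\le bk\,\ell(x)+2\ell(z)+kC .
\]
Dividing by $k$ and letting $k\to\infty$, we get $(a-b)\ell(x)\le C$. Hence, if $N\ge1$ and $N\ell(x)>C$, no two of $x^N,x^{2N},x^{3N},\dots$ are $\phi$-twisted conjugate.
\end{proof}

\section{Automorphisms of groups between $\SL_n(R)$ and $\GL_n(R)$}\label{automorphisms}

From now on $F,R,n$ and $H$ are as in Theorem \ref{between}, and $K=F(t)$. If $P,Q\in F[t]$ are coprime and $P/Q\in R$, then $1/Q\in R$ by B\'ezout's identity. Thus $R$ is a localization of $F[t]$, and so a Euclidean domain. In particular $R$ is a principal ideal domain and, by row reduction, $\SL_n(R)$ is generated by elementary matrices.

\medskip
\noindent
{\bf Notations:} The matrix units are $E_{ij}$, and the elementary matrices are $e_{ij}(a)=I+aE_{ij}$, $i\ne j$. They satisfy
\begin{equation}\label{comm}
[e_{ik}(a),e_{kj}(b)]=e_{ij}(ab)\qquad(i,j,k\text{ distinct}).
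\end{equation}
Ring homomorphisms are applied to matrices entry by entry. We write $\epsilon(z)={}^tz^{-1}$ for the contragredient. It preserves $H$, since $H$ consists of all the elements of $\GL_n(R)$ with determinant in $\det(H)$. The degree of a rational function is $\deg(P/Q)=\deg P-\deg Q$, with $\deg0=-\infty$.

\subsection{Transvections}\label{transvections}
A \emph{transvection} is a matrix $I+vf$, where $v$ is a non-zero column over $K$, $f$ is a non-zero row over $K$, and $fv=0$. Equivalently, it is a $\GL_n(K)$-conjugate of $e_{1n}(1)$. We call $v$ and $f$ its \emph{column} and its \emph{row}; each is determined up to a scalar. Two transvections with proportional columns, or with proportional rows, commute.

Kolchin's theorem \cite[Part I, Chapter V]{serre} states that, over any field $K$, a subgroup of $\GL_n(K)$ consisting of unipotent matrices stabilizes a complete flag in $K^n$. In characteristic $p$, a matrix is unipotent if and only if its order is a power of $p$. A \emph{$p$-group} is a group, possibly infinite, in which every element has such an order.

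\begin{lemma}\label{preserved}
Every automorphism of $H$ permutes the transvections in $H$.
\end{lemma}

\begin{proof}
For a complete flag $\mathcal V$ in $K^n$, let $U_{\mathcal V}$ be the group of unipotent elements of $H$ that stabilize $\mathcal V$. It is a $p$-group, and by Kolchin's theorem every $p$-subgroup of $H$ lies in some $U_{\mathcal V}$.

Let $g\in\GL_n(K)$ carry the standard flag to $\mathcal V$, and let $d\ne0$ be a common denominator for the entries of all the $gE_{ij}g^{-1}$. Then $g^{-1}U_{\mathcal V}g$ consists of upper unitriangular matrices and contains $e_{ij}(d)$ for all $i<j$. The standard flag is the only complete flag stabilized by all these $e_{ij}(d)$. So $U_{\mathcal V}\subseteq U_{\mathcal V'}$ forces $\mathcal V=\mathcal V'$, and the $U_{\mathcal V}$ are exactly the maximal $p$-subgroups of $H$.

An upper unitriangular matrix that commutes with all these $e_{ij}(d)$ lies in $e_{1n}(K)$. So the centre of $U_{\mathcal V}$ is $H\cap g\,e_{1n}(K)\,g^{-1}$. Therefore the transvections in $H$ are exactly the non-trivial central elements of the maximal $p$-subgroups of $H$. This description is invariant under automorphisms.
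\end{proof}

\begin{lemma}\label{common}
Let $T\subset \GL_n(K)$ be a group whose non-trivial elements are transvections. Then these transvections have a common column or a common row.
\end{lemma}

\begin{proof}
For two of them, the matrix
\[
(I+vf)(I+v'f')-I=vf+\bigl(v'+(fv')v\bigr)f'
\]
has rank at most one. So $v,v'$ are proportional or $f,f'$ are proportional. Suppose that two of the transvections have non-proportional columns. They then share a row $f$. The column of any third one fails to be proportional to at least one of those two columns, so it too has row $f$.
\end{proof}

\subsection{The form of an automorphism}\label{form}

\begin{proposition}\label{standard}
Let $\phi\in\Aut(H)$. There exist $g\in\GL_n(R)$, $\rho\in\Aut(R)$ and $\eta\in\{\mathrm{id},\epsilon\}$ such that
\[
\phi(z)=\chi(z)\,g\,\rho(\eta(z))\,g^{-1}\qquad(z\in H),
\]
where $\chi(z)\in R^\times$ is a scalar, equal to $1$ for $z\in\SL_n(R)$.
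\end{proposition}

\begin{proof}
{\it Step 1: the matrix $g$.} Let $A_i$ be the group generated by the $e_{ij}(R)$ with $j\ne i$, and $B_j$ the group generated by the $e_{ij}(R)$ with $i\ne j$. Their non-trivial elements are transvections. By Lemmas \ref{preserved} and \ref{common}, each of $\phi(A_i)$, $\phi(B_j)$ has a common column or a common row.

For $i\ne j$, the groups $A_i$ and $B_j$ share the element $e_{ij}(1)$, and by \eqref{comm} they do not commute with each other. So $\phi(A_i)$ and $\phi(B_j)$ cannot both have a common column, nor both a common row. Since $n\ge3$, it follows that all the $\phi(A_i)$ are of one kind and all the $\phi(B_j)$ are of the other. As $\epsilon$ interchanges $A_i$ and $B_i$, we may assume, after replacing $\phi$ by $\phi\circ\epsilon$ if necessary, that each $\phi(A_i)$ has a common column $v_i$ and each $\phi(B_j)$ has a common row $f_j$. We shall prove the formula with $\eta=\mathrm{id}$.

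For $i\ne j$ we now have $\phi(e_{ij}(a))=I+\rho_{ij}(a)v_if_j$ with $\rho_{ij}(a)\in K$, and $f_jv_i=0$. Also $f_kv_k\ne0$, since otherwise $\phi(e_{ik}(1))$ and $\phi(e_{kj}(1))$ would commute for distinct $i,j,k$. Scale the rows so that $f_kv_k=1$. Then the matrix $g$ with columns $v_1,\dots,v_n$ lies in $\GL_n(K)$, its inverse has rows $f_1,\dots,f_n$, and
\[
\phi(e_{ij}(a))=g\,e_{ij}(\rho_{ij}(a))\,g^{-1}.
\]

{\it Step 2: the homomorphism $\rho$.} The maps $\rho_{ij}:R\to K$ are additive and injective, and \eqref{comm} gives
\begin{equation}\label{mult}
\rho_{ij}(ab)=\rho_{ik}(a)\rho_{kj}(b)\qquad(i,j,k\text{ distinct}).
\end{equation}
Multiplying $g$ on the right by a diagonal matrix, we arrange that $\rho_{1j}(1)=1$ for all $j>1$. Taking $a=b=1$ in \eqref{mult}, first with $i=1$ and then with $k=1$, shows that every $\rho_{ij}(1)$ equals $1$. Taking $b=1$, and then $a=1$, gives $\rho_{ik}=\rho_{ij}=\rho_{kj}$. So all the $\rho_{ij}$ equal one injective ring homomorphism $\rho:R\to K$, and
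\begin{equation}\label{onSL}
\phi(y)=g\rho(y)g^{-1}\qquad(y\in\SL_n(R)).
\end{equation}

{\it Step 3: integrality.} The group $\SL_n(R)$ is generated by the transvections in $H$, so $\phi$ maps it onto itself. It also generates $M_n(R)$ as a ring. Hence \eqref{onSL} gives $gM_n(\rho(R))g^{-1}=M_n(R)$. Comparing scalar matrices, we get $\rho(R)=R$. Since every $gE_{ij}g^{-1}$ lies in $M_n(R)$, the product of any entry of $g$ with any entry of $g^{-1}$ lies in $R$. As $R$ is a principal ideal domain, we may multiply $g$ by a scalar so that its entries lie in $R$ and generate the unit ideal. The entries of $g^{-1}$ then lie in $R$, that is, $g\in\GL_n(R)$.

Finally, let $z\in H$. Applying \eqref{onSL} to $y$ and to $zyz^{-1}$ shows that $\phi(z)$ and $g\rho(z)g^{-1}$ induce the same conjugation on $\SL_n(R)$, and hence on $M_n(R)$. So they differ by a scalar in $R^\times$.
\end{proof}

\subsection{Ring automorphisms}\label{ring}

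\begin{lemma}\label{orbits}
Let $\rho\in\Aut(R)$. Then every element of $R$ has a finite orbit under $\rho$, and $\rho$ fixes some $s\in R$ with $\deg s>0$.
\end{lemma}

\begin{proof}
Extend $\rho$ to $K$. Given $a\in R$, choose a finite field $\mathbb F_q\subseteq F$ such that $a$, $\rho(t)$ and $\rho^{-1}(t)$ lie in $\mathbb F_q(t)$. Since $\mathbb F_q$ is the only subfield of $K$ with $q$ elements, $\rho$ restricts to an automorphism of $\mathbb F_q(t)$. This field has only finitely many automorphisms. Indeed, each of them preserves $\mathbb F_q$ and sends $t$ to an element $u=P/Q$, in lowest terms, with $\mathbb F_q(u)=\mathbb F_q(t)$. The polynomial $P(X)-uQ(X)$ has the root $t$ and is irreducible over $\mathbb F_q(u)$ by Gauss's lemma, so $P$ and $Q$ have degree at most $1$. Thus the orbit of $a$ is finite.

Let $t_1,\dots,t_r$ be the orbit of $t$, and write $\prod_i(X-t_i)=X^r+s_1X^{r-1}+\dots+s_r$. The $s_i$ lie in $R$ and are fixed by $\rho$. One of them has positive degree, because $t^r=-(s_1t^{r-1}+\dots+s_r)$.
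\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{between}}\label{proofs}

Theorem \ref{main} is a special case of Theorem \ref{between}, so it suffices to prove the latter.

\begin{proof}[Proof of Theorem \ref{between}]
Let $\phi\in\Aut(H)$, and let $g,\rho,\eta$ be as in Proposition \ref{standard}. For $z\in\GL_n(R)$, let $\deg z$ be the largest degree of an entry of $z$, and put
\[
\ell(z)=\max_{k\in\mathbb Z}\ \bigl(\deg\rho^k(z)+\deg\rho^k(z^{-1})\bigr).
\]
By Lemma \ref{orbits} this is the maximum of finitely many integers. Since $\deg(yz)\le\deg y+\deg z$, it is a length function. We check the two hypotheses of Lemma \ref{growth} for its restriction to $H$.

(a) It is immediate from the definition that $\ell(\rho(z))=\ell(\epsilon(z))=\ell(cz)=\ell(z)$ for all $c\in R^\times$. Hence Proposition \ref{standard} gives
\[
\ell(\phi(z))\le\ell(z)+2\ell(g)\qquad(z\in H).
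\]

(b) Let $s$ be as in Lemma \ref{orbits}, and put $x=e_{12}(s)e_{21}(-s)$. The matrices $x$ and $x^{-1}$ differ from $I$ only in their upper left $2\times2$ blocks, which are
\[
\begin{pmatrix}1-s^2&s\\-s&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&-s\\s&1-s^2\end{pmatrix}.
\]
In each of $x^{\pm1}$, the diagonal entry $1-s^2$ has strictly larger degree than all other entries. So the corresponding entry of $x^{\pm m}$ is $(1-s^2)^m$ plus terms of smaller degree, and $\deg x^{\pm m}=2m\deg s$ for $m\ge1$. As $\rho(x)=x$, we obtain
\[
\ell(x^m)=4m\deg s=m\ell(x)>0 .
\]

Next, $\phi(x)=g\eta(x)g^{-1}$, and $\epsilon(x)=e_{21}(-s)e_{12}(s)=e_{12}(s)^{-1}x\,e_{12}(s)$. Thus $\phi(x)=hxh^{-1}$ for some $h\in\GL_n(R)$. Since $n\ge3$, the matrix $\diag(1,\dots,1,(\det h)^{-1})$ commutes with $x$. Multiplying $h$ on the right by this matrix, we may take $h\in\SL_n(R)\subseteq H$.

Lemma \ref{growth} now gives $R(\phi)=\infty$.
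\end{proof}

\begin{remark}
(i) A reader who wants only Theorem \ref{main}, and who accepts O'Meara's theorem as is done in \cite{ms}, may omit \S\ref{transvections} and the proof of Proposition \ref{standard}. The whole argument then consists of Lemma \ref{growth}, Lemma \ref{orbits} and the proof above.

(ii) For intermediate groups $H$, the method of \cite{ms} compares the eigenvalues of two matrices that are similar only up to an unknown scalar. It is this scalar that obstructs the argument there when $n=3$. It plays no role here, because $\ell(cz)=\ell(z)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{die} J. Dieudonn\'e, \emph{On the automorphisms of the classical groups}, Mem. Amer. Math. Soc. \textbf{2} (1951).

\bibitem{fel} A. Fel'shtyn, \emph{Reidemeister number of any automorphism of a Gromov hyperbolic group is infinite}, arXiv:math/0101010.

\bibitem{fh} A. Fel'shtyn and R. Hill, \emph{The Reidemeister zeta function with applications to Nielsen theory and a connection with Reidemeister torsion}, $K$-Theory \textbf{8} (1994), 367--393.

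\bibitem{fimsw} F. Fournier-Facio, H. Iveson, A. Martino, W. Sgobbi and P. Wong, \emph{Property $R_\infty$ for groups with infinitely many ends}, arXiv:2504.12002.

\bibitem{gm} S. M. Garge and O. Mitra, \emph{Twisted conjugacy in classical groups over certain domains of characteristic $p>0$}, arXiv:2202.09757.

\bibitem{ll} G. Levitt and M. Lustig, \emph{Most automorphisms of a hyperbolic group have very simple dynamics}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 507--517.

\bibitem{ms} O. Mitra and P. Sankaran, \emph{Twisted conjugacy in $\SL_n$ and $\GL_n$ over subrings of $\bar{\mathbb F}_p(t)$}, arXiv:1912.10184.

\bibitem{nas} T. R. Nasybullov, \emph{Twisted conjugacy classes in special and general linear groups}, arXiv:1201.6515.

\bibitem{om} O. T. O'Meara, \emph{The automorphisms of the linear groups over any integral domain}, J. Reine Angew. Math. \textbf{223} (1966), 56--100.

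\bibitem{om2} O. T. O'Meara, \emph{Lectures on linear groups}, CBMS Regional Conference Series in Mathematics \textbf{22}, Amer. Math. Soc., 1974.

\bibitem{serre} J.-P. Serre, \emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Mathematics \textbf{1500}, Springer, 1992.

\bibitem{st} R. Steinberg, \emph{Automorphisms of finite linear groups}, Canad. J. Math. \textbf{12} (1960), 606--615.

\end{thebibliography}

\end{document}
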